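\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb{R}}}
\newcommand{\Z}{{\mathbb{Z}}}

\begin{document}

\title[On the trichotomy for resonant energy sets]{On the trichotomy for resonant energy sets: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two independent oscillators with analytic unimodal potentials drive a particle that is reflected by the horizontal and vertical walls of a polygon. Fr\k{a}czek proved that the set of resonant energy levels of such a system is bounded and is empty, a single point or open. He also proved that it can contain two points only if both oscillators are isochronous, with commensurable periods. We give a short self-contained proof of this theorem. We compute the duration of a resonant orbit from each of its two coordinates, and then use only the square-root behavior of travel times and an elementary $L^1$ estimate for the period function. Neither translation surfaces nor Fourier analysis are needed.
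\end{abstract}

\maketitle

\section{Introduction}
Consider a particle in the plane with Hamiltonian
\[H(p_1,p_2,q_1,q_2)=\frac{p_1^2}{2}+V_1(q_1)+\frac{p_2^2}{2}+V_2(q_2),\]
confined to a \emph{rectilinear polygon} $P$. By this we mean a compact polygon with finitely many sides, each vertical or horizontal. It may be disconnected and may have holes. Each corner is convex ($90^\circ$) or concave ($270^\circ$). The class of these polygons is denoted by $\mathcal{RP}$.

We use the reflection rules of \cite{Fr}. An impact with a vertical side changes the sign of $p_1$, and an impact with a horizontal side changes the sign of $p_2$. At a corner the particle may leave with any momentum $(\pm p_1,\pm p_2)$ that points into $P$. There is one such momentum at a convex corner and there are three at a concave one. In both cases the particle is allowed to retrace its path.

These rules preserve the two partial energies. We write $E$ for the total energy and
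\[\theta=\theta_1=\frac{p_1^2}{2}+V_1(q_1),\qquad E-\theta=\theta_2=\frac{p_2^2}{2}+V_2(q_2).\]
The pair $(E,\theta)$ is \emph{resonant} if some orbit with these energies is periodic. Periodic orbits that pass through corners are included.

\begin{definition}
A number $E>0$ is a \emph{resonant energy level} if the set of $\theta\in(0,E)$ for which $(E,\theta)$ is resonant is uncountable. These levels form the set $\mathcal E=\mathcal E(P,V_1,V_2)$.
\end{definition}

\subsection{Main results}
Let $\mathcal{UM}$ be the class of analytic functions $V:\R\to\R_{\geq0}$ with
\[V(0)=0,\qquad xV'(x)>0\ \text{ for }x\neq0,\qquad \lim_{x\to\pm\infty}V(x)=+\infty.\]
The order $m=\deg(V,0)$ of the zero of $V$ at the origin is even. The map $x\mapsto x\,(V(x)/x^m)^{1/m}$ is an analytic bijection of $\R$ with positive derivative. Its inverse $W$ is therefore analytic, and
\[V(W(u))=u^m,\qquad W'(u)>0\qquad\text{for all }u\in\R.\]

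\begin{definition}
A potential $V\in\mathcal{UM}$ is \emph{special}, written $V\in\mathcal{SP}$, if $m=2$ and $W^{(2n+1)}(0)=0$ for all $n\geq1$.
\end{definition}

\begin{remark}
This is the form in which the condition is used in \cite[\S3.1]{Fr}. It is also written there as $W(u)=cu+f(u^2)$ with $f$ analytic. The two forms agree provided that $f$ is asked to be analytic on $[0,+\infty)$ rather than on all of $\R$. This reading is necessary: the potential with $W(u)=2u+\sqrt{1+u^2}-1$, taken for both $V_1$ and $V_2$ in a square centered at the origin, falls under case $(c)$ below.
\end{remark}

We prove the following two results, which are Theorems~1.3 and~1.4 of \cite{Fr}. The second is the main theorem of that paper. In both of them $V_1,V_2\in\mathcal{UM}$ and $P\in\mathcal{RP}$ are arbitrary, and $m_i=\deg(V_i,0)$.

\begin{theorem}[Fr\k{a}czek]\label{thm:empty}
There are no resonant energy levels in either of the following cases:
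\begin{itemize}
\item[$(a)$] $\max\{m_1,m_2\}>2$;
\item[$(b)$] $m_1=m_2=2$ and $V_1(x)=\omega V_2(\tau x)$, where $\omega>0$, $\tau\neq0$ and $|\tau|\sqrt\omega$ is irrational.
\end{itemize}
\end{theorem}

\begin{theorem}[Fr\k{a}czek]\label{thm:main}
The set $\mathcal E=\mathcal E(P,V_1,V_2)$ is bounded, and one of the following holds:
\begin{itemize}
\item[$(a)$] $\mathcal E$ is empty;
\item[$(b)$] $\mathcal E$ is a single point and $m_1=m_2=2$;
\item[$(c)$] $\mathcal E$ is non-empty and open, $V_1,V_2\in\mathcal{SP}$, and $\sqrt{V_1''(0)/V_2''(0)}$ is rational.
\end{itemize}
\end{theorem}

Systems of this kind were related to polygonal billiards by Becker, Elliott, Firester, Gonen Cohen, Pnueli and Rom-Kedar \cite{BEFGPR}. Fr\k{a}czek and Rom-Kedar \cite{Fr-RK} studied their ergodic properties for even potentials and star-shaped polygons. The special potentials are the isochronous ones, and their description is classical; see \cite[\S12]{La-Li}, and \cite{Go-Za} for its history.

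To our knowledge, the only earlier proof of Theorem~\ref{thm:main} is the one in \cite{Fr}. It has three ingredients. The first is a criterion for the absence of saddle connections on translation surfaces. The second is an independence theorem for travel times, obtained by iterating certain differential operators. The third and hardest is a rigidity theorem for geometrically quasi-periodic period functions. It is proved by inverting an Abel-type operator on a Fourier series, with the help of asymptotic expansions of the incomplete Gamma function.

\subsection{Structure and main tools of the paper}
We keep the overall plan of \cite{Fr}. Uncountably many resonances give an identity between analytic functions, and the walls are removed from this identity by looking at its last singular point. Two resonant levels then make the period functions geometrically quasi-periodic, hence constant, and openness follows by continuing an orbit. The contribution of this paper is a replacement for each of the three ingredients.

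In Section~\ref{sec:orbits} we count how often each coordinate of an orbit passes through a given point. This takes the place of translation surfaces. The counts are non-negative, so no signs have to be tracked. In Section~\ref{sec:times} we write the time from a wall to a turning point as a square root times an analytic function. The parity of an order of vanishing then removes all walls, with no distinction between even and non-even potentials. Square-root behavior of this kind is familiar from the study of grazing impacts; see for instance \cite{Pn-RK}.

Section~\ref{sec:period} contains the main simplification. There the Fourier analysis is replaced by one application of Tonelli's theorem. The estimate is an instance of the classical smoothing property of fractional integration \cite{Ha-Li}. The theorems are deduced in Section~\ref{sec:proofs}. No result from the cited papers is used in the proofs.

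\section{From periodic orbits to travel times}\label{sec:orbits}
Put $k(s)=1/\sqrt{2s}$ for $s>0$ and $k(s)=0$ for $s\leq0$. An oscillator with potential $V$ and energy $\theta>0$ moves in the \emph{well} $\{V<\theta\}$ with speed $1/k(\theta-V(x))$. The two ends of the well are its \emph{turning points}.

A \emph{weight} is a non-zero step function $N:\R\to\Z_{\geq0}$ with finitely many jumps. Its values at the jumps are disregarded. For $V\in\mathcal{UM}$ and a weight $N$, define the \emph{travel time}
\[F_{V,N}(\theta)=\int_\R N(x)\,k(\theta-V(x))\,dx,\qquad\theta>0.\]
This is the duration of any motion with energy $\theta$ that passes $N(x)$ times through each point $x$ of the well. In particular, the period of the free oscillator is
\[T_V(\theta)=2\int_\R k(\theta-V(x))\,dx.\]
Let $v(V,N)$ be the largest value of $V$ at a jump of $N$, or $0$ if $N$ has no jumps.

Let $X_1$ be the finite set of abscissae of the vertical sides of $P$, and $X_2$ the set of ordinates of its horizontal sides. Put $M_i=\max_{X_i}V_i$. We call a pair $(E,\theta)$ with $0<\theta<E$ \emph{transversal} if $\theta_i\notin V_i(X_i)$ for $i=1,2$. This is an open condition, and for each $E$ it excludes only finitely many $\theta$.

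\begin{lemma}\label{lem:orbit}
Let $(E,\theta)$ be a transversal resonant pair. There are weights $N_1,N_2$ such that, with $F_i=F_{V_i,N_i}$ and $v_i=v(V_i,N_i)$:
\begin{itemize}
\item[$(i)$] the jumps of $N_i$ lie in $X_i$, and $v_i<\theta_i$;
\item[$(ii)$] if $\theta_i>M_i$, then $N_i$ has bounded support;
\item[$(iii)$] $F_1(\theta)=F_2(E-\theta)$;
\item[$(iv)$] every pair $(E',\theta')$ that is close enough to $(E,\theta)$ and satisfies $F_1(\theta')=F_2(E'-\theta')$ is resonant.
\end{itemize}
\end{lemma}

\begin{proof}
By transversality, $p_i\neq0$ whenever $q_i\in X_i$, so no impact is tangential. The coordinate $q_i$ is strictly monotone between its reversals, and these occur at points of $X_i$ or at turning points. There are finitely many such points and the speed is bounded. Hence a bounded time interval contains finitely many reversals and impacts. A periodic orbit therefore contains an arc $\gamma=(q_1,q_2):[0,L]\to P$, with $L>0$, of one of two types:
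\begin{itemize}
\item[(A)] a full period of an orbit that misses the corners, started at an interior point of $P$ with $p_1p_2\neq0$;
\item[(B)] an arc that begins and ends at corners and meets no corner in between.
\end{itemize}
Conversely, an arc of either type gives a periodic orbit, since an arc of type (B) can be run back and forth.

For $x$ in the well $\{V_i<\theta_i\}$, let $N_i(x)$ be the number of passages of $q_i$ through $x$. This count can jump only at a point of reflection or, in type (B), at an end of the arc. All these points lie in $X_i$. Extend $N_i$ to $\R$ without adding jumps. Then $(i)$ holds. If $\theta_i>M_i$, the well contains the interval $[\min X_i,\max X_i]$, which $q_i$ never leaves. So $N_i$ vanishes outside this interval, which gives $(ii)$. Both sides of $(iii)$ are equal to $L$.

To prove $(iv)$, let $(E',\theta')$ be close to $(E,\theta)$, with partial energies $\theta_1',\theta_2'$. Let $\tilde q_i$ be the one-dimensional motion with energy $\theta_i'$ that has the same itinerary as $q_i$. That is, it starts at the same point in the same direction, makes the same sequence of reflections at points of $X_i$ and of turns at the left or right end of the well, and stops at the same point. All the prescribed points lie inside the new well, so $\tilde q_i$ is well defined. Since the impacts are transversal, this motion and its reflection times depend continuously on $\theta_i'$. Its passages are still counted by $N_i$, so its duration is $F_i(\theta_i')$.

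Suppose that the two durations are equal, and put $\tilde\gamma=(\tilde q_1,\tilde q_2)$. After a linear change of time, $\tilde\gamma$ is uniformly close to $\gamma$, and its reflection times are close to those of $\gamma$. We check that $\tilde\gamma$ is an orbit in $P$ near each time $t\in[0,L]$.
\begin{itemize}
\item If $\gamma(t)$ is an interior point of $P$, then near $t$ the curve $\tilde\gamma$ stays in the interior and makes no reflection.
\item If $\gamma(t)$ lies on a side and is not a corner, then $P$ coincides with a half-plane near $\gamma(t)$. Near $t$ the curve $\tilde\gamma$ stays in this half-plane and makes exactly one reflection, on its boundary.
\item If $\gamma(t)$ is a corner, then $t\in\{0,L\}$. Both coordinates of $\tilde\gamma$ leave or reach this corner at the same moment, with the same signs of velocity as for $\gamma$. So $\tilde\gamma$ runs in the same open quadrant as $\gamma$, and near the corner this quadrant lies in $P$.
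\end{itemize}
By compactness of $[0,L]$, if $(E',\theta')$ is close enough to $(E,\theta)$, then $\tilde\gamma$ is an arc of an orbit in $P$. In type (A) it returns to its initial position and momentum, and in type (B) it joins two corners. Hence $(E',\theta')$ is resonant.
\end{proof}

\section{Properties of the travel times}\label{sec:times}
Fix $V\in\mathcal{UM}$ and a weight $N$, and write $F=F_{V,N}$, $T=T_V$ and $v=v(V,N)$. We use the following standard fact. If $g$ is analytic near $I\times[0,1]$, where $I$ is an open interval, and $w$ is integrable, then $z\mapsto\int_0^1g(z,t)w(t)\,dt$ is analytic on $I$.

Let $a(\theta)$ and $\bar a(\theta)$ be the integrals of $k(\theta-V(x))$ over $x>0$ and $x<0$, so that $T=2(a+\bar a)$. As in \cite{Fr}, the substitutions $x=W(\pm\theta^{1/m}t)$ give
\begin{equation}\label{eq:a}
a(\theta)=\theta^{\frac1m-\frac12}A(\theta^{\frac1m}),\qquad
\bar a(\theta)=\theta^{\frac1m-\frac12}A(-\theta^{\frac1m}),
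\end{equation}
where
\[A(z)=\int_0^1\frac{W'(zt)}{\sqrt{2(1-t^m)}}\,dt\]
is positive and analytic on $\R$. Thus $a$, $\bar a$ and $T$ are analytic on $(0,+\infty)$.

\begin{lemma}\label{lem:roots}
There are integers $n,\bar n\geq0$, a finite set $C\subset(0,v]$, and functions $h_c$, $c\in C$, analytic on $(0,+\infty)$, such that
\begin{equation}\label{eq:roots}
F(\theta)=n\,a(\theta)+\bar n\,\bar a(\theta)+\sum_{c\in C}\sqrt{\theta-c}\;h_c(\theta)\qquad\text{for }\theta>v.
\end{equation}
In particular, $F$ is analytic on $(v,+\infty)$.
\end{lemma}

\begin{proof}
Let $n$ and $\bar n$ be the values of $N$ just to the right and just to the left of $0$. For each jump $\xi\neq0$ of $N$, let $J_\xi$ be the half-line with endpoint $\xi$ that does not contain $0$. Then $N-n\mathbf 1_{(0,+\infty)}-\bar n\mathbf 1_{(-\infty,0)}$ is a linear combination of the functions $\mathbf 1_{J_\xi}$.

Put $c=V(\xi)$, and let $U$ be the inverse of the restriction of $V$ to the component of $\R\setminus\{0\}$ containing $\xi$. Then $|U'|$ is analytic on $(0,+\infty)$. For $\theta>c$, the substitutions $x=U(s)$ and $s=(1-t^2)\theta+t^2c$ give
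\begin{align*}
\int_{J_\xi}k(\theta-V(x))\,dx&=\int_c^\theta\frac{|U'(s)|}{\sqrt{2(\theta-s)}}\,ds\\
&=\sqrt{2(\theta-c)}\int_0^1\big|U'\big((1-t^2)\theta+t^2c\big)\big|\,dt.
\end{align*}
The last integral is defined and analytic for all $\theta>0$. Collecting the terms with the same $c$, we obtain \eqref{eq:roots}.
\end{proof}

\begin{proposition}\label{prop:rigid}
Suppose that $F$ agrees on $(v,+\infty)$ with a function $\Phi$ that is analytic on $\R$. Then $m=2$, and $\Phi=rT$ on $(0,+\infty)$ for some rational $r>0$.
\end{proposition}

\begin{proof}
Suppose that some $h_c$ in \eqref{eq:roots} is not identically zero, and take the largest such $c$. The identity
\[\sqrt{\theta-c}\;h_c(\theta)=\Phi(\theta)-n\,a(\theta)-\bar n\,\bar a(\theta)-\sum_{c'<c}\sqrt{\theta-c'}\;h_{c'}(\theta)\]
holds for $\theta>v$, hence for $\theta>c$ by analyticity. Its right side is analytic at $c$. So $(\theta-c)h_c(\theta)^2$ is the square of an analytic function near $c$. This is impossible, because it has a zero of odd order at $c$.

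Therefore $\Phi=na+\bar n\bar a$ on $(0,+\infty)$. Since $F(\theta)>0$ for large $\theta$, we have $n+\bar n>0$. By \eqref{eq:a},
\[\Phi(\theta)\sim(n+\bar n)A(0)\,\theta^{\frac1m-\frac12}\qquad\text{as }\theta\searrow0.\]
As $\Phi$ is bounded near $0$, it follows that $m=2$. Now \eqref{eq:a} gives $\Phi(z^2)=nA(z)+\bar nA(-z)$ for $z>0$, hence for all real $z$ by analyticity. Averaging over $z$ and $-z$, we get
\[\Phi(z^2)=\frac{n+\bar n}{2}\big(A(z)+A(-z)\big)=\frac{n+\bar n}{4}\,T(z^2)\qquad\text{for }z>0.\qedhere\]
\end{proof}

For completeness we include the classical description of isochronous potentials.

\begin{lemma}\label{lem:iso}
If $m=2$ and $T$ is constant, then $V\in\mathcal{SP}$ and $T=2\pi/\sqrt{V''(0)}$.
\end{lemma}

\begin{proof}
By \eqref{eq:a}, the function $2(A(z)+A(-z))$ is the constant $T$. Hence $A^{(2j)}(0)=0$ for all $j\geq1$. Since $A^{(2j)}(0)$ is a positive multiple of $W^{(2j+1)}(0)$, we get $V\in\mathcal{SP}$. Moreover, $T=4A(0)=\sqrt2\,\pi W'(0)$, and $V(W(u))=u^2$ gives $V''(0)W'(0)^2=2$.
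\end{proof}

\section{On geometrically quasi-periodic period functions}\label{sec:period}
Let $V\in\mathcal{UM}$ and $T=T_V$, and let $\ell(\theta)$ be the length of the well $\{V<\theta\}$. In the well we have $k(\theta-V(x))\geq1/\sqrt{2\theta}$. Hence
\begin{equation}\label{eq:lower}
\sqrt\theta\,T(\theta)\geq\sqrt2\,\ell(\theta),\qquad\text{and so}\qquad\lim_{\theta\to+\infty}\sqrt\theta\,T(\theta)=+\infty.
\end{equation}

\begin{lemma}\label{lem:L1}
For all $R,h>0$,
\[\int_0^R|T(\theta+h)-T(\theta)|\,d\theta\leq4\sqrt{h(R+h)}\;T(R+h).\]
\end{lemma}

\begin{proof}
The kernel $k$ vanishes on $(-\infty,0]$ and decreases to $0$ on $(0,+\infty)$. Therefore
\[\int_\R|k(s+h)-k(s)|\,ds=2\int_0^hk(s)\,ds=2\sqrt{2h}.\]
For $\theta<R$, only the points $x$ with $V(x)<R+h$ contribute to $T(\theta)$ and $T(\theta+h)$. By Tonelli's theorem, the left side in the lemma is at most
\[2\int_{\{V<R+h\}}\int_\R\big|k(\theta+h-V(x))-k(\theta-V(x))\big|\,d\theta\,dx=4\sqrt{2h}\;\ell(R+h).\]
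It remains to apply the inequality in \eqref{eq:lower}.
\end{proof}

\begin{proposition}\label{prop:qp}
Let $d>0$ and $0<\lambda\leq1$. If $T(\theta+d)=\lambda T(\theta)$ for all $\theta>0$, then $T$ is constant.
\end{proposition}

\begin{proof}
If $\lambda<1$, then $T(1+jd)=\lambda^jT(1)$ decays exponentially in $j$, contrary to \eqref{eq:lower}. So $T$ is $d$-periodic. For $h>0$ and an integer $j\geq1$, Lemma~\ref{lem:L1} with $R=jd$ gives
\[j\int_0^d|T(\theta+h)-T(\theta)|\,d\theta\leq4\sqrt{h(jd+h)}\;T(h).\]
Divide by $j$ and let $j\to\infty$. The integral vanishes for every $h>0$, so the continuous function $T$ is constant.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}
Write $T_i=T_{V_i}$. Both theorems follow from the next statement.

\begin{proposition}\label{prop:level}
Let $E\in\mathcal E$. Then $m_1=m_2=2$, and there are rational numbers $r_1,r_2>0$ such that
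\begin{equation}\label{eq:rel}
r_1T_1(\theta)=r_2T_2(E-\theta)\qquad\text{for all }\theta\in(0,E).
\end{equation}
Moreover, there is a transversal resonant pair $(E,\theta)$ with weights $N_1,N_2$ as in Lemma~\ref{lem:orbit} such that
\begin{equation}\label{eq:FT}
F_i=r_iT_i\quad\text{on }(v_i,+\infty),\qquad i=1,2.
\end{equation}
\end{proposition}

\begin{proof}
For uncountably many $\theta$ the pair $(E,\theta)$ is transversal and resonant, and Lemma~\ref{lem:orbit} assigns two weights to it. Only countably many weights have all their jumps in the finite set $X_1\cup X_2$. So the same $N_1,N_2$ serve for uncountably many $\theta$. By $(i)$ and $(iii)$, these $\theta$ lie in the interval $(v_1,E-v_2)$ and satisfy $F_1(\theta)=F_2(E-\theta)$. They accumulate at a point of this interval, so by Lemma~\ref{lem:roots} the equality holds on the whole interval. Hence the formula
\[\Phi(\theta)=\begin{cases}F_1(\theta)&\text{if }\theta>v_1,\\ F_2(E-\theta)&\text{if }\theta<E-v_2\end{cases}\]
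defines an analytic function on $\R$.

Apply Proposition~\ref{prop:rigid} to $F_1$ with the extension $\Phi$, and to $F_2$ with the extension $s\mapsto\Phi(E-s)$. We obtain $m_1=m_2=2$ and positive rationals $r_1,r_2$ such that $\Phi(s)=r_1T_1(s)$ and $\Phi(E-s)=r_2T_2(s)$ for all $s>0$. This gives \eqref{eq:rel} and \eqref{eq:FT}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:empty}]
Part $(a)$ is contained in Proposition~\ref{prop:level}. In case $(b)$, a change of variable gives $|\tau|\sqrt\omega\,T_1(\theta)=T_2(\theta/\omega)$. Suppose that $E\in\mathcal E$, and take $\theta=\omega E/(1+\omega)$, so that $\theta/\omega=E-\theta$. Then \eqref{eq:rel} yields $|\tau|\sqrt\omega=r_1/r_2$, which is rational. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\textbf{Part 1: boundedness.} Let $E\in\mathcal E$, and take the pair $(E,\theta)$ given by Proposition~\ref{prop:level}. Suppose that $\theta_i>M_i$ for some $i$. By $(ii)$ the weight $N_i$ has bounded support, so $\sqrt s\,F_i(s)$ stays bounded as $s\to+\infty$. This contradicts \eqref{eq:FT} and \eqref{eq:lower}. Also $\theta_i\neq M_i$ by transversality. Hence
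\[E=\theta_1+\theta_2<M_1+M_2.\]

If $\mathcal E$ is non-empty, then $m_1=m_2=2$ by Proposition~\ref{prop:level}. It remains to prove $(c)$ when $\mathcal E$ has at least two points, which we now assume.

\medskip
\noindent\textbf{Part 2: the potentials are special.} Let $E<E'$ belong to $\mathcal E$, and put $d=E'-E$. By \eqref{eq:rel}, there are positive rationals $\rho,\rho'$ with
\[T_1(\theta)=\rho\,T_2(E-\theta)\ \text{ on }(0,E),\qquad T_1(\theta)=\rho'\,T_2(E'-\theta)\ \text{ on }(0,E').\]
Comparing these identities, we find that
\[T_1(\theta+d)=\frac{\rho'}{\rho}\,T_1(\theta),\qquad T_2(\theta+d)=\frac{\rho}{\rho'}\,T_2(\theta)\]
for $\theta\in(0,E)$, hence for all $\theta>0$ by analyticity. One of the two ratios is at most $1$. By Proposition~\ref{prop:qp}, one of $T_1,T_2$ is constant. By \eqref{eq:rel} and analyticity, so is the other. Lemma~\ref{lem:iso} now shows that $V_1,V_2\in\mathcal{SP}$ and that $\sqrt{V_1''(0)/V_2''(0)}=T_2/T_1=1/\rho$ is rational.

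\medskip
\noindent\textbf{Part 3: openness.} Let $E$ be any point of $\mathcal E$, and take the pair $(E,\theta)$ given by Proposition~\ref{prop:level}. By Part~2 and \eqref{eq:FT}, each $F_i$ is constant on $(v_i,+\infty)$, and by \eqref{eq:rel} the two constants are equal. Since $v_i<\theta_i$, it follows that $F_1(\theta')=F_2(E'-\theta')$ for all $(E',\theta')$ near $(E,\theta)$. By $(iv)$, all pairs in a neighborhood of $(E,\theta)$ are resonant. So every $E'$ near $E$ has a whole interval of resonant values $\theta'$, and thus $E'\in\mathcal E$.
\end{proof}

\end{document}
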